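\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheoremstyle{res}{10pt}{10pt}{\itshape}{}{\bfseries}{.}{ }{(\thmnumber{#2}) \thmname{#1}\thmnote{ (#3)}}
\newtheoremstyle{rem}{10pt}{10pt}{}{}{\bfseries}{.}{ }{(\thmnumber{#2}) \thmname{#1}\thmnote{ (#3)}}
\theoremstyle{res}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{rem}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand{\C}{\mathbb C}
\newcommand{\Pj}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\co}{\mathcal O}
\newcommand{\mbar}{\overline M}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\pr}{\operatorname{pr}}
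\newcommand{\vir}{\mathrm{vir}}
\newcommand{\ctop}{c_{\mathrm{top}}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\LARGE\bf A short computation of the quantum\smallskip\\
cohomology of a symmetric product of a curve}
\bigskip\medskip

The $d$th symmetric product $C_d$ of a smooth curve $C$ of genus $g$ has
rational curves of only one kind: those lying in a linear system. Its
quantum cohomology is nevertheless not easy to compute, because the
linear systems jump in dimension, and the spaces of stable maps acquire
components of excess dimension. One reason to want the answer is its
connection with the Seiberg--Witten--Floer homology of $C\times S^1$;
see Mu\~noz and Wang \cite{mw}.

Most of the little quantum product was determined by Bertram and
Thaddeus \cite{bt}. They take $C$ general and stratify the space of
stable maps using Gieseker's theorem. Degree 1 then comes from the
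Harris--Tu formula, degree 2 from an orbifold obstruction bundle on the
locus of double covers, and the case $d=g-1$ from the
Aspinwall--Morrison formula.

This paper proves the same results with none of these tools. We regard
$C_d$ as a complete intersection in a projective bundle over the
Jacobian, as in \cite[\S8]{bt}, and study the rational curves through
two \emph{distinct} points of that bundle. The integrals which arise are
evaluated by a division of polynomials and a localization with a single
nonzero term. Coincident points turn out to contribute nothing, and
associativity does the rest.

The outcome is one formula, Theorem \ref{main}, for the coefficient of
$q^e$ in the quantum product, valid whenever $e\le2$ or $d\ge g-1$. With
two elementary observations retained from \cite{bt}, it gives all of the
following, for every smooth curve $C$.

\begin{itemize}
\item Only one deformation parameter $q$ occurs
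(Proposition \ref{one}).
\item The terms of order $q$ and $q^2$ have closed expressions for all
$d$ and $g$ (Corollary \ref{table} i, ii).
\item For $d=g-1$, every positive power of $q$ has the same coefficient,
so the whole product is known (Corollary \ref{table} iv).
\item There is no $q^e$ term when $d>g-1$ and $e>1$ (Corollary
\ref{table} iii), nor when $d<g-1$ and $e>\frac{d-3}{g-1-d}$
(Proposition \ref{dim}).
\end{itemize}

As in \cite{bt}, what is left undetermined is the part of order $q^3$
and higher when $\frac34g\le d<g-1$.

Section 1 states the general facts about stable maps that we quote, and
section 2 moves the problem to the projective bundle. The localization
is carried out in section 3, and the quantum product is deduced in
section 4. Section 5, which is not needed for the proof, compares the
method and the formulas with earlier work.

Some conventions: varieties are complex, stable maps have genus $0$, and
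cohomology has rational coefficients unless stated otherwise. The
projective bundle $\Pj E$ parametrizes lines in $E$. Pull-backs are often
omitted from the notation. Empty sums are $0$, empty products are $1$,
and a term with the factorial of a negative integer in its denominator
is $0$.

\section{Preliminaries on stable maps}

Let $X$ be a smooth projective variety and $\beta\in H_2(X;\Z)$. The
stack $\mbar_{0,k}(X,\beta)$ of $k$-pointed stable maps carries a virtual
class of dimension $\dim X-3+k+c_1(TX)\cdot\beta$. Integrating
$\prod_i\ev_i^*a_i$ against it gives the Gromov--Witten invariant
$\langle a_1,\dots,a_k\rangle_\beta$. The little quantum product is
$a*b=\sum_\beta q^\beta\,a*_\beta b$, where
$$\int_X(a*_\beta b)\,c=\langle a,b,c\rangle_\beta
\qquad\text{for all }c\in H^*(X).$$
The following properties are standard \cite{b,bm,km}.

\begin{proposition}\label{axioms}
Let $\beta\ne0$.
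\begin{enumerate}
\item The virtual class of $\mbar_{0,k}(X,\beta)$ is the flat pull-back
of that of $\mbar_{0,0}(X,\beta)$.
\item An invariant of class $\beta$ vanishes if one of its entries is
$1$. For $h\in H^2(X)$, one has
$\langle h,a,b\rangle_\beta=(h\cdot\beta)\langle a,b\rangle_\beta$.
\item The quantum product is associative and graded commutative, and
$*_0$ is the cup product.
\end{enumerate}
\end{proposition}

A vector bundle $N$ on a smooth projective variety $Y$ is \emph{convex}
if $H^1(\Sigma,\phi^*N)=0$ for every stable map $\phi:\Sigma\to Y$. The
spaces $H^0(\Sigma,\phi^*N)$ then form a vector bundle $N_\beta$ on
$\mbar_{0,k}(Y,\beta)$. If $TY$ is convex, this stack is smooth and its
virtual class is its fundamental class. We use the usual description of
the virtual class of a zero locus \cite{kkp}.

\begin{theorem}[Kim--Kresch--Pantev]\label{kkp}
Let $X\subset Y$ be the smooth zero locus of a regular section of a
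convex bundle $N$. The virtual classes of $\mbar_{0,k}(X,\gamma)$, summed
over all $\gamma$ mapping to $\beta$, push forward to
$\ctop(N_\beta)\cap[\mbar_{0,k}(Y,\beta)]^\vir$.
\end{theorem}

Lastly, let the diagonal torus $T\subset\mathrm{GL}(r)$ act on
$\Pj^{r-1}$, with fixed points $o_1,\dots,o_r$. If
$\phi:\Sigma\to\Pj^{r-1}$ is a $T$-fixed stable map, its nodes, marked
points and contracted components all map to fixed points. Every other
component covers a coordinate line, with total ramification over the two
fixed points on it \cite{k}. These components are called \emph{edges},
and the connected components of $\phi^{-1}\{o_1,\dots,o_r\}$ are called
\emph{vertices}. They form a tree, whose type is constant on each
component of the fixed locus. The localization formula \cite{ab,gp,k}
reads as follows.

\begin{theorem}\label{loc}
If $F\subset\mbar_{0,k}(\Pj^{r-1},e)$ is a smooth closed $T$-invariant
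substack and $\alpha\in H_T^*(F)$, then
$$\int_F\alpha=\sum_Z\int_Z\frac{\alpha|_Z}{\ctop(N_{Z/F})},$$
where $Z$ runs over the components of the fixed substack and the Chern
classes are equivariant.
\end{theorem}

Since these are integrals over stacks, the term of an isolated fixed
point is divided by the order of its automorphism group.

\section{Symmetric products as complete intersections}

Let $C$ be a smooth projective curve of genus $g$, let $d\ge1$, and put
$$X=C_d,\qquad n=g-1-d.$$
Choose $m\ge1$ so large that $r=m-n$ is at least $\max(g,2)$, and put
$Y=C_{d+m}$. Since $d+m\ge2g-1$, the Abel--Jacobi map $\pi:Y\to J$ to the
Jacobian is a projective bundle. More precisely \cite[VII, VIII]{acgh},
$$Y=\Pj E,\qquad \operatorname{rank}E=r,\qquad c(E)=\exp(-\theta),$$
where $\theta$ is the class of a theta divisor, and $\eta=c_1(\co(1))$ is
the class of the hypersurface $H_p\subset Y$ of divisors containing any
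given point $p\in C$. The total Segre class of $E$ is $\exp\theta$, and
$m-(r-1)=g-d$, so
\begin{equation}\label{segre}
\pi_*\eta^{m+i}=\frac{\theta^{g-d+i}}{(g-d+i)!}\qquad(i\ge0).
\end{equation}

Adding $m$ distinct points $p_1,\dots,p_m$ to a divisor embeds $X$ in $Y$
as the intersection of the $H_{p_j}$. The intersection is transverse:
locally $Y$ is a product of spaces of monic polynomials, one for each
point in the support of a divisor, and the $H_{p_j}$ are cut out by the
constant terms in different factors. In particular $X$ has class
$\eta^m$. Macdonald \cite{mac} showed that $H_*(X;\Z)$ is torsion-free,
and that $\eta$ generates $H^*(X)$ as an algebra over $H^*(J)$. Thus
every class on $X$ is restricted from $Y$.

The next two propositions are the elementary observations from
\cite[\S2]{bt} mentioned above.

\begin{proposition}\label{one}
All lines in linear systems on $X$ have the same homology class $\ell$,
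and only the non-negative powers of $q=q^\ell$ occur in the quantum
product. Moreover, $(\alpha a)*b=\alpha(a*b)$ for $\alpha\in H^*(J)$.
\end{proposition}

\begin{proof}
Such a line has degree $1$ against $\eta$ and degree $0$ against
$H^2(J)$, which determines its class. A map from a curve of genus $0$ to
$J$ is constant. So each stable map to $X$ lands in a linear system, and
has class $e\ell$ for some $e\ge0$. For the same reason all the
evaluation maps have the same composite with $X\to J$, so $\alpha$ can be
moved from one entry of an invariant to another.
\end{proof}

We write $e$ for $e\ell$ from now on, both on $X$ and on $Y$. (If $X$
contains no lines, its invariants of degree $e>0$ are understood to be
$0$.) The product is determined by the classes $\eta^u*_e\eta^v$. Note
also that by \eqref{axioms}(ii),
\begin{equation}\label{base}
\alpha*_eb=0\qquad\text{for }\alpha\in H^*(J)\text{ and }e>0.
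\end{equation}

\begin{proposition}\label{dim}
If $d<g-1$, $e>0$ and $e>\frac{d-3}{g-1-d}$, then all invariants of
degree $e$ vanish, and so $a*_eb=0$ for all $a,b$.
\end{proposition}

\begin{proof}
By adjunction $c_1(TX)\cdot\ell=r-m=-n$. The virtual dimension $d-3-en$
of $\mbar_{0,0}(X,e)$ is therefore negative. Now apply
\eqref{axioms}(i).
\end{proof}

Fix $e\ge1$. On a fiber of $\pi$, the tangent bundle $TY$ is an extension
of a trivial bundle by $T\Pj^{r-1}$, so $TY$ is convex. The stack
$\mbar_{0,2}(Y,e)$ is the bundle over $J$ associated to $E$ with fiber
$\mbar_{0,2}(\Pj^{r-1},e)$. It has a proper evaluation map
$$\ev:\mbar_{0,2}(Y,e)\longrightarrow B=Y\times_JY,$$
and carries a vector bundle $W$ of rank $e+1$ with fibers
$H^0(\Sigma,\phi^*\co(1))$.

\begin{lemma}\label{ambient}
For $a,b\in H^*(Y)$, the $2$-point invariant of their restrictions to $X$
is
$$\langle a,b\rangle_e=\int_B\pr_1^*a\cdot\pr_2^*b\cdot
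\ev_*\bigl(\ctop(W)^m\bigr).$$
\end{lemma}

\begin{proof}
Each $\co(H_{p_j})$ has first Chern class $\eta$, so it is
$\co(1)\otimes\pi^*L_j$ for a line bundle $L_j$ on $J$ with $c_1(L_j)=0$.
Their sum $N$ is convex, and $N_e=\bigoplus_jW\otimes L_j$ has top Chern
class $\ctop(W)^m$. Apply \eqref{kkp}.
\end{proof}

\section{The curves through two distinct points}

Let $x=\pr_1^*\eta$ and $y=\pr_2^*\eta$ in $H^2(B)$. Let $U\subset B$ be
the complement of the diagonal, and let $M=\ev^{-1}(U)$. In this section
we compute the class $\ev_*(\ctop(W)^m)$ on $U$.

The map $\ev:M\to U$ is a fiber bundle. Its fiber is the stack
$F\subset\mbar_{0,2}(\Pj^{r-1},e)$ of maps sending the two marked points
to $o_1$ and $o_2$ respectively. Since $\mathrm{GL}(r)$ is transitive on
pairs of distinct points, $F$ is smooth and proper, of dimension
$$(r(e+1)-2)-2(r-1)=r(e-1).$$

A linear form can take any values at two distinct points. So on $M$,
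evaluation at the marked points gives an exact sequence of vector bundles
\begin{equation}\label{seq}
0\longrightarrow V\longrightarrow W\longrightarrow
\ev_1^*\co(1)\oplus\ev_2^*\co(1)\longrightarrow0.
\end{equation}
Let $w_1,\dots,w_{e-1}$ be the Chern roots of $V$, and put
$$z_k=\frac{kx+(e-k)y}{e}\qquad(0<k<e).$$
The rank of $E\otimes V$ equals the dimension of $F$. The next lemma says
that its top Chern class picks out one curve, the totally ramified cover
of the line through the two points.

\begin{lemma}\label{key}
For any symmetric polynomial $S$ with coefficients in $H^*(J)$,
$$\ev_*\bigl(S(w_1,\dots,w_{e-1})\,\ctop(E\otimes V)\bigr)
=\frac1e\,S(z_1,\dots,z_{e-1})\qquad\text{in }H^*(U).$$
\end{lemma}

\begin{proof}
By the projection formula we may assume that $S$ has rational
coefficients. Let $G\subset\mathrm{GL}(r)$ be the subgroup fixing $o_1$
and $o_2$. The frame bundle of $E$ is a principal $G$-bundle over $U$,
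and $M$, together with all the vector bundles in question, is associated
to it. So it suffices to prove the formula for the $G$-equivariant
integral over $F$. Since $G$ is connected with maximal torus $T$, the
ring $H^*_G(\mathrm{pt})$ injects into $H_T^*(\mathrm{pt})$, and we may
use \eqref{loc}. Now $E$ is the representation $\C^r$. If $\lambda_i$ is
the weight of $\co(1)$ at $o_i$, then $E$ has weights $-\lambda_i$, while
$x=\lambda_1$ and $y=\lambda_2$.

Suppose first that a fixed map $\phi$ has a vertex containing neither
marked point, lying over $o_i$, say. A section of $\phi^*\co(1)$ is
constant on each vertex. These constants may be prescribed freely,
because a line bundle of positive degree on an edge has a section with
any given values at the two ends. Hence evaluation at the unmarked vertex
is a surjection $V\to\co(1)_{o_i}$. It is defined and equivariant over
the whole fixed component containing $\phi$, after passing to a finite
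cover on which the vertices are labeled. But $\co(-1)_{o_i}$ is a summand
of $E$. So $E\otimes V$ has an equivariantly trivial line bundle as a
quotient, and the component contributes $0$.

In the remaining case there are only two vertices, and so only one edge.
Stability then rules out contracted components. Thus $\Sigma=\Pj^1$ and
$$\phi[\zeta_1:\zeta_2]=[\zeta_1^e:\zeta_2^e:0:\dots:0].$$
This is an isolated fixed point with $e$ automorphisms. The fiber
$V_\phi$ has the basis $\zeta_1^k\zeta_2^{e-k}$, $0<k<e$, with weights
$z_k$. If $D$ is the sum of the two marked points, then
$$T_\phi F=H^0(\phi^*T\Pj^{r-1}(-D))\big/H^0(T\Sigma(-D)),$$
while the Euler sequence gives
$$0\longrightarrow E\otimes V_\phi\longrightarrow
H^0(\phi^*T\Pj^{r-1}(-D))\longrightarrow H^1(\co_\Sigma(-D))
\longrightarrow0.$$
Both $H^0(T\Sigma(-D))$ and $H^1(\co_\Sigma(-D))$ are one-dimensional of
weight $0$. Hence $T_\phi F$ and $E\otimes V_\phi$ have the same weights
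$z_k-\lambda_i$, all nonzero. Their top Chern classes cancel in
\eqref{loc}, leaving $S(z_1,\dots,z_{e-1})/e$.
\end{proof}

\begin{definition}\label{kernel}
Let $P(t)$ be the polynomial part of $t^n\exp(\theta/t)$, and let $K_e$
be the product of its values at the $z_k$:
$$P(t)=\sum_{j=0}^n\frac{\theta^{n-j}}{(n-j)!}\,t^j,\qquad
K_e=\prod_{k=1}^{e-1}P\Bigl(\frac{kx+(e-k)y}{e}\Bigr).$$
Thus $K_1=1$. For $e>1$, we have $K_e=0$ if $d>g-1$, and $K_e=1$ if
$d=g-1$.
\end{definition}

\begin{proposition}\label{open}
If $e\le2$ or $d\ge g-1$, then
$\ev_*(\ctop(W)^m)=\frac1e\,x^my^mK_e$ in $H^*(U)$.
\end{proposition}

\begin{proof}
By \eqref{seq}, $\ctop(W)^m=x^my^m\prod_kw_k^m$ on $M$. Put
$$f(t)=\sum_ic_i(E)\,t^{r-i}=t^r\exp(-\theta/t),$$
so that $\ctop(E\otimes V)=\prod_kf(w_k)$. Since
$t^m/f(t)=t^n\exp(\theta/t)$, division by the monic polynomial $f$ gives
$$t^m=P(t)f(t)+R(t),\qquad\deg R\le r-1.$$
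Both terms on the right have degree at most $m$ in $t$. Substituting each
$w_k$ and multiplying,
$$\prod_kw_k^m=\ctop(E\otimes V)\prod_kP(w_k)+Q,$$
where $Q$ is the sum of the terms with at least one factor $R(w_k)$.

If $e=1$, then $Q=0$. Otherwise $Q$ is a symmetric polynomial in the
$w_k$, with coefficients in $H^*(J)$, whose degree in the $w_k$ is at
most
$$r-1+(e-2)m=\dim F-1+(e-2)n.$$
By hypothesis $(e-2)n\le0$. This degree is therefore less than the
dimension of the fiber, and $\ev_*Q=0$. By \eqref{key}, the other term
pushes forward to $K_e/e$.
\end{proof}

\section{The quantum product}

Define a linear map $I$ from polynomials in $\theta,x,y$ to $H^*(X)$ by
$$I(\theta^hx^iy^j)=\theta^h\,\frac{\theta^{g-d+i}}{(g-d+i)!}\,\eta^j.$$
By \eqref{segre}, this amounts to multiplying by $x^m$, pushing forward
by $\pr_2:B\to Y$, and restricting to $X$. Since $X$ has class $\eta^m$,
for any such polynomial $A$ and any $b\in H^*(Y)$ we have
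\begin{equation}\label{push}
\int_BA\,x^my^m\pr_2^*b=\int_XI(A)\,b.
\end{equation}

\begin{proposition}\label{eta}
Let $e\ge1$, and suppose that $e\le2$ or $d\ge g-1$. Then for $u\ge0$,
$$\eta*_e\eta^u=I\bigl((x^u-y^u)K_e\bigr).$$
\end{proposition}

\begin{proof}
Let $b\in H^*(Y)$. By \eqref{axioms}(ii) and \eqref{ambient},
$$\langle\eta,\eta^u,b\rangle_e
=e\langle\eta^u,b\rangle_e-e\langle1,\eta^ub\rangle_e
=e\int_B(x^u-y^u)\,\ev_*\bigl(\ctop(W)^m\bigr)\pr_2^*b.$$
By \eqref{open} and the Gysin sequence, $e\,\ev_*(\ctop(W)^m)$ differs
from $x^my^mK_e$ by a class pushed forward from the diagonal. Any such
class is annihilated by $x^u-y^u$, which restricts to $0$ there. Hence by
\eqref{push} the invariant equals $\int_XI((x^u-y^u)K_e)\,b$. Since every
class on $X$ is restricted from $Y$, the result follows.
\end{proof}

\begin{theorem}\label{main}
Let $e\ge1$, and suppose that $e\le2$ or $d\ge g-1$. Then for $u,v\ge0$,
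the coefficient of $q^e$ in $\eta^u*\eta^v$ is
$$\eta^u*_e\eta^v
=I\left(\frac{(x^u-y^u)(x^v-y^v)}{x-y}\,K_e\right).$$
\end{theorem}

\begin{proof}
By \eqref{axioms}(iii), $(\eta*\eta^u)*\eta^v$ is symmetric in $u$ and
$v$. Its coefficient of $q^e$ is
$$\eta^{u+1}*_e\eta^v+(\eta*_e\eta^u)\,\eta^v
+\sum_{0<j<e}(\eta*_j\eta^u)*_{e-j}\eta^v.$$
For each $j$ in the sum, either $j=1$ or $d\ge g-1$. So $K_j$ is $0$ or
$1$, and \eqref{eta} gives $\eta*_j\eta^u=K_j\,(I(x^u)-I(1)\eta^u)$. The
classes $I(x^u)$ and $I(1)$ come from $J$. By \eqref{one} and
\eqref{base}, the $j$th summand is therefore
$-K_j\,I(1)\,(\eta^u*_{e-j}\eta^v)$, which is itself symmetric in $u$ and
$v$. Hence the first two terms have a symmetric sum. By \eqref{eta} this
says that
$$\eta^{u+1}*_e\eta^v-\eta^u*_e\eta^{v+1}
=I\bigl((x^vy^u-x^uy^v)K_e\bigr).$$
On the other hand, the polynomials $A_{u,v}=(x^u-y^u)(x^v-y^v)/(x-y)$
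satisfy
$$A_{u+1,v}-A_{u,v+1}=x^vy^u-x^uy^v.$$
So the two sides of the theorem obey the same recursion. Both vanish when
$u=0$, and induction on $u$ finishes the proof.
\end{proof}

\begin{corollary}\label{table}
Let $u,v\ge0$.
\begin{enumerate}
\item The coefficient of $q$ in $\eta^u*\eta^v$ is
$$\sum_{i=0}^{u-1}\left(
\frac{\theta^{g-d+i+v}\,\eta^{u-1-i}}{(g-d+i+v)!}
-\frac{\theta^{g-d+i}\,\eta^{u+v-1-i}}{(g-d+i)!}\right).$$
\item The coefficient of $q^2$ in $\eta^u*\eta^v$ is
\begin{multline*}
\sum_{j=0}^{g-1-d}\sum_{p=0}^j\binom jp
\frac{\theta^{g-1-d-j}}{2^j\,(g-1-d-j)!}\\
\cdot\sum_{i=0}^{u-1}\left(
\frac{\theta^{g-d+i+v+p}\,\eta^{u-1-i+j-p}}{(g-d+i+v+p)!}
-\frac{\theta^{g-d+i+p}\,\eta^{u+v-1-i+j-p}}{(g-d+i+p)!}\right).
\end{multline*}
\item If $d>g-1$, then $\langle a,b,c\rangle_e=0$ for all $e>1$ and all
$a,b,c\in H^*(C_d)$. So $\eta^u*\eta^v$ is $\eta^{u+v}$ plus $q$ times
the class in \textup{(i)}.
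\item If $d=g-1$, then $\langle a,b,c\rangle_e=\langle a,b,c\rangle_1$
for all $e\ge1$ and all $a,b,c\in H^*(C_d)$, and
$$\eta^u*\eta^v=\eta^{u+v}+\frac q{1-q}\sum_{i=1}^u\left(
\frac{\theta^{i+v}\,\eta^{u-i}}{(i+v)!}
-\frac{\theta^i\,\eta^{u+v-i}}{i!}\right).$$
\end{enumerate}
\end{corollary}

\begin{proof}
For (i) and (ii), substitute into \eqref{main} the expansion
$$A_{u,v}=\sum_{i=0}^{u-1}\bigl(x^{i+v}y^{u-1-i}-x^iy^{u+v-1-i}\bigr),$$
together with $K_1=1$ and
$$K_2=P\Bigl(\frac{x+y}2\Bigr)=\sum_{j=0}^n\sum_{p=0}^j\binom jp
\frac{\theta^{n-j}}{2^j\,(n-j)!}\,x^py^{j-p}.$$
For (iii) and (iv), recall that $K_e$ is $0$ and $1$ respectively when
$e>1$. The statements extend from powers of $\eta$ to arbitrary classes
by \eqref{one}.
\end{proof}

\begin{example}
For $g=d=2$, the theorem gives
$\eta*\eta=\eta^2+q\,I(x-y)=\eta^2+q(\theta-\eta)$. This can be seen
directly \cite[(2.8)]{bt}: $C_2$ is the Jacobian blown up at a point, and
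$\theta-\eta$ is the class of the exceptional curve.
\end{example}

\section{Relation with earlier work}

Propositions \ref{one} and \ref{dim} are (2.6) and (2.9)--(2.10) of
Bertram and Thaddeus \cite{bt}. The four parts of \eqref{table} are their
(4.3), (5.4), and the two parts of (6.1)--(6.2). Their presentations of
the quantum ring in \cite[\S7]{bt} are algebraic consequences of these
statements and of Macdonald's relations, and we do not repeat the
deduction.

Their numerical formulas follow on pairing \eqref{table} with a third
class. By \eqref{segre} and $\int_J\theta^g=g!$, we have
$\int_X\theta^j\eta^{d-j}=g!/(g-j)!$. So if $u,v,w\ge0$ and
$s=2g-2d-1+u+v+w$, then for $0\le s\le g$,
$$\langle\eta^u,\eta^v,\theta^{g-s}\eta^w\rangle_1
=\frac{g!}{s!}\sum_{i=0}^{u-1}
\left[\binom s{g-d+i+v}-\binom s{g-d+i}\right],$$
and for $0\le s\le d+1$,
\begin{multline*}
\langle\eta^u,\eta^v,\theta^{d+1-s}\eta^w\rangle_2
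=\sum_{j=0}^{n}\sum_{p=0}^j\binom jp\frac{g!}{2^j\,(n-j)!\,(s+j)!}\\
\cdot\sum_{i=0}^{u-1}
\left[\binom{s+j}{g-d+i+v+p}-\binom{s+j}{g-d+i+p}\right].
\end{multline*}
These are exactly (4.2) and (5.3) of \cite{bt}. In the arXiv version of
\cite[(5.4)]{bt}, the $q^2$ term is printed with the exponents of
$\theta$ greater by $2$, and those of $\eta$ less by $2$, than in
\eqref{table}(ii). That is a misprint: it produces negative powers of
$\eta$, and the exponents given here are the ones that agree with their
(5.3).

Several ideas in the proof are borrowed. The embedding in a projective
bundle, and the use of equivariant integrals as universal formulas for
such bundles, are proposed in \cite[\S8]{bt}. There they are combined
with Givental's mirror theorems \cite{g} to sketch a derivation of one
quantum relation for each $d$ with $g\le d\le2g-2$. Recovering the
invariants in that way is suggested for $d\ge g-1$, and described as a
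harder problem for $d<g-1$. The bundle $V$ is the two-point analogue of
the kernel of evaluation at one marked point, which Givental uses.
General methods for passing from one-point to two-point invariants were
later given by Bertram and Kley \cite{bk} and by Zinger \cite{z}; the
argument above needs neither these nor a mirror theorem. The induction in
\eqref{main} is an instance of the reconstruction procedure of Kontsevich
and Manin \cite{km}.

Finally, the device of arranging for all graphs but one to contribute a
zero weight comes from the computation of multiple covers by Faber and
Pandharipande \cite[Theorem 3]{fp}. Lemma \ref{key} adapts it to
$\Pj^{r-1}$ with two marked points. This also explains why the
Aspinwall--Morrison formula \cite{am,m,v} did not have to be quoted. When
$r=2$, the bundle $V$ on $F$ has fibers
$$H^0(\Sigma,\phi^*\co(1))\big/H^0(\Pj^1,\co(1))
\cong H^1(\Sigma,\phi^*\co(-1)),$$
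and the lemma with $S=1$ says that $\int_F\ctop(V)^2=1/e$. The forgetful
map $F\to\mbar_{0,0}(\Pj^1,e)$ has degree $e^2$, so the corresponding
integral over $\mbar_{0,0}(\Pj^1,e)$ is $1/e^3$.

\end{document}
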